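# Optimal uniform Hölder bounds for strongly competing systems with $K$-wise interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact modulus of continuity, uniform in the competition parameter, for nonnegative solutions of elliptic systems coupled through the product of all $K\ge3$ components. No minimality is assumed. The optimal Hölder exponent is given by a spectral covering problem on the sphere, and the estimate holds at the endpoint. The exponent is $3/4$ for $K=3$ in every dimension $N\ge 2$, and $K/(2K-2)$ in the plane. For $N\ge K-1$ it does not depend on $N$ and has order $(\log K)/K$.

## 1. Introduction

Let $N\ge2$, $K\ge2$, $q\ge1$ and $\beta\ge0$. We study

$$\Delta u_i=\beta\,u_i^{q-1}\prod_{j\ne i}u_j^q+c_i(x)u_i,\qquad u_i\ge0,\qquad |c_i|\le M,\qquad i=1,\dots,K.\tag{1}$$

A *solution* is a locally bounded weak solution, so it lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$. If $q=1$, then $u_i^{q-1}$ means $1_{\{u_i>0\}}$. System (1) includes the competitive Schrödinger system of Giaretto and Soave [GS]. As $\beta\to\infty$ it produces *partial segregation*, $u_1\cdots u_K=0$. The basic question is how much regularity holds uniformly in $\beta$.

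**Previous results.** All of the following concern $q=2$.

* For pairwise interactions, bounded solutions are uniformly $C^{0,\alpha}$ for all $\alpha<1$ (Noris–Tavares–Terracini–Verzini [NTTV]). They are even uniformly Lipschitz (Soave–Zilio [SZ]).
* For $K=3$ and $c_i=0$, Soave and Terracini [ST1, ST2] proved uniform $C^{0,\alpha}$ bounds for *energy minimizers* and $\alpha<3/4$. They showed that $C^{0,3/4}$ is the optimal regularity of the limits. They posed the uniform $C^{0,3/4}$ bound as an open problem.
* For general $K$, Giaretto [G] proved uniform $C^{0,\alpha}$ bounds for *energy minimizers* and $\alpha<\bar\nu$, where $\bar\nu\le2/K$. That paper also treats sums of products and boundary estimates, which are not considered here.

The very recent preprint [P] concerns regularity and free boundaries for partial segregation of arbitrary order. I have not had access to its text and cannot exclude some overlap. Nothing below depends on it.

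**New results.** Let $S=\mathbb S^{N-1}$ and $\mathcal R(\phi)=\int_S|\nabla\phi|^2/\int_S\phi^2$. Call $(\phi_1,\dots,\phi_K)$ *admissible* if the $\phi_i\in H^1(S)$ are nonnegative and nonzero, and $\prod_i\phi_i=0$ a.e. Define $\Lambda=\Lambda_{K,N}$ and $\nu=\nu_{K,N}\ge0$ by

$$\Lambda=\nu(\nu+N-2)=\inf_{\text{admissible}}\ \max_i\mathcal R(\phi_i).\tag{2}$$

**Theorem A.** *Let $K\ge3$. Every solution of (1) in $B_1$ satisfies*
$$\|u\|_{C^{0,\nu}(B_{1/2})}\le C\|u\|_{L^\infty(B_1)},$$
*where $C=C(N,K,q,M)$ does not depend on $\beta$.*

**Theorem B.** *Let $K\ge3$, $\beta=1$ and $c_i=0$. Every nonconstant entire solution satisfies $\liminf_{R\to\infty}R^{-\nu}\sup_{B_R}|u|>0$. There is a nonconstant entire solution with $u_1(0)=\dots=u_K(0)>0$ and $|u(x)|\le C(1+|x|)^\nu$. Consequently, the modulus $r^\nu$ in Theorem A cannot be replaced by any $o(r^\nu)$.*

**Theorem C.** *Let $K\ge3$. The exponent $\nu_{K,N}$ is nonincreasing in $N$, and constant for $N\ge K-1$. Moreover*
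$$\nu_{K,2}=\frac K{2K-2},\qquad \nu_{3,N}=\frac34,\qquad \nu_{K,N}\ge\frac{\log K}{4K},$$
*and $\nu_{K,N}\le\frac{9\log K}{K-5}$ when $K\ge6$ and $N\ge K-1$.*

The case $K=3$ solves the problem of Soave and Terracini, for all solutions and not only for minimizers.

The competitive system of [GS] is (1) with $c_i=\lambda_i-a_iu_i^{Kq-2}$, where $\lambda_i,a_i>0$ and $Kq<2^*$. There an $H^1$ bound gives an $L^\infty$ bound by Moser iteration. So *every $H^1$-bounded family of nonnegative solutions, radial or not, is bounded in $C^{0,\nu}(\mathbb R^N)$.*

**Method.** We use the blow-up scheme of [CTV, NTTV] and Almgren's frequency, together with two new arguments.

First, a component may vanish identically in a blow-up limit, and then $\prod u_i=0$ says nothing about the others. A flux inequality (§3) shows that the surviving components are segregated among themselves. It plays the role of the multiplicity-one theorem of Dancer–Wang–Zhang [DWZ] for pairwise systems.

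Second, the endpoint requires an inequality of Łojasiewicz–Simon type (compare [Si]) near singular cones that are not classified. We obtain it from a nondegeneracy property of these cones (§6) and the smoothing of the Radon transform (§7).

## 2. Preliminaries

Write $Q(\phi)=\int_S(|\nabla\phi|^2-\Lambda\phi^2)$ and $\kappa=N-2+2\nu$. By (2), nonnegative functions $\phi_1,\dots,\phi_K$ with zero product cannot all have $Q(\phi_i)<0$.

**Lemma 1.** *For $K\ge2$ we have $\nu_{K,2}=K/(2K-2)$ and $0<\nu_{K+1,N}<\nu_{K,N}\le1$. The infimum (2) may be taken over smooth tuples.*

*Proof.* The infimum is attained by Rellich's theorem, so it is positive. The pair $(x_1^+,x_1^-)$ gives $\nu_{2,N}\le1$.

On the circle, some $\phi_i$ vanishes on a set of length at least $2\pi/K$. Hence $\mathcal R(\phi_i)^{1/2}\ge\pi/(2\pi-2\pi/K)$. Equality holds for the first eigenfunctions of the complements of $K$ equal arcs.

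Let $N\ge3$ and take an optimal $K$-tuple. The distribution $(\Delta_S+\Lambda)\phi_i$ has positive integral, so we can pick a point $x_i$ in its support. Points have zero capacity, so some $\phi_{K+1}\ge0$ with $Q(\phi_{K+1})<0$ vanishes near $x_1,\dots,x_K$. Perturb each $\phi_i$ near $x_i$ to make $Q(\phi_i)<0$, and take absolute values. This gives $\Lambda_{K+1,N}<\Lambda_{K,N}$.

Finally, approximate an admissible tuple in $H^1$ by smooth functions $\psi_i$, and mollify $(\psi_i-\min_j\psi_j-\delta)^+$ for small $\delta>0$. ∎

By scaling and covering we may assume $M\le1$. For a solution put
$$W=\beta\prod_ju_j^q,\qquad \mu_i=\frac W{u_i}1_{\{u_i>0\}},\qquad \mu_J=\sum_{j\in J}\mu_j,\qquad\mu=\sum_i\mu_i,\qquad u_*=\min_iu_i.$$
Then $\Delta u_i=\mu_i+c_iu_i$ and $W\le u_*\mu$. We also have

$$\Delta u_i^2=2|\nabla u_i|^2+2W+2c_iu_i^2,\tag{3}$$

and, for compactly supported vector fields $Y$,

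$$\int\Big(|\nabla u|^2+\tfrac2qW\Big)\operatorname{div}Y-2\sum_{a,b}\partial_au\cdot\partial_bu\,\partial_aY^b=2\sum_i\int c_iu_i\,Y\cdot\nabla u_i.\tag{4}$$

So local bounds on $u$ give local bounds on $\int(|\nabla u|^2+W+\mu)$. Since $\Delta u_i\ge-u_i$, local $L^1$ bounds give local $L^\infty$ bounds. For a cutoff function $\zeta$,

$$\int\zeta|\nabla z|^2=\tfrac12\int|z|^2\Delta\zeta-\int\zeta\,z\cdot\Delta z.\tag{5}$$

Hence a locally uniformly convergent sequence whose Laplacians are bounded in $L^1_{\rm loc}$ converges in $H^1_{\rm loc}$.

**The frequency.** Let $u\not\equiv0$. Write $Du=x\cdot\nabla u$ and $\langle f\rangle_r=\int_Sf(r\theta)\,d\theta$, and set
$$H=\langle|u|^2\rangle_r,\quad P=r^{2-N}\!\int_{B_r}\!W,\quad E=r^{2-N}\!\int_{B_r}\!|\nabla u|^2+\tfrac2qP,\quad \mathcal N=\frac EH,\quad G=\frac{rH'}{2H}.$$
Take $r\le1$, or any $r$ if $M=0$. Testing $\Delta|u|^2\ge-2M|u|^2$ with $r^2-|x|^2$ gives $r^{-N}\int_{B_r}|u|^2\le H(r)$. Then (3) and (4) yield

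$$GH=\langle u\cdot Du\rangle_r=E+(K-\tfrac2q)P+O(Mr^2H),\tag{6}$$

$$rE'=2\langle|Du|^2\rangle_r+\tfrac4qP+O(Mr^2(E+H)),\tag{7}$$

where both implied constants are $1$. At $r=1$, (7) is the Pohozaev identity

$$\langle|\nabla_\theta u|^2+\tfrac2qW\rangle_1=(N-2)E+\langle|Du|^2\rangle_1+\tfrac4qP+O(M(E+H)).\tag{8}$$

Together with (6), it gives

$$\big\langle|\nabla_\theta u|^2-\Lambda|u|^2-|Du-\nu u|^2+\tfrac2qW\big\rangle_1=\kappa(E-\nu H)+O(P+M(E+H)).\tag{9}$$

By (6), $G\ge\mathcal N-Mr^2$, and therefore $G(G-\mathcal N)\ge-Mr^2\mathcal N$. Hence $\mathcal N^*=e^{2Mr^2}(\mathcal N+1)-1$ satisfies
$$r(\mathcal N^*)'\ge\frac2H\langle|Du-Gu|^2\rangle_r+\frac{4P}{qH}.$$

Suppose $\mathcal N^*(r)\le\gamma_0$. At smaller radii $t$ we have $P/H\le C$ and $|G-\mathcal N^*|\le C(P/H+Mt^2)$. Also $\int_0^r(P/H)\,dt/t\le C$. Integrating, we find that $H$ stays positive and that, for $s\le r$ and any $\gamma$,

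$$C^{-1}H(s)\le H(r)\le C(r/s)^{2\gamma_0}H(s),\tag{10}$$

$$\int_s^r\frac{\langle|Du-\gamma u|^2\rangle_t}{H(t)}\frac{dt}t\le C\Big(\mathcal N^*(r)-\mathcal N^*(s)+Mr^2+\int_s^r(\mathcal N^*-\gamma)^2\frac{dt}t\Big).\tag{11}$$

The constants are uniform for bounded $\gamma_0$.

## 3. The flux inequality

Split $\{1,\dots,K\}$ into nonempty sets $I$ and $J$. Put
$$m_I=\min_{i\in I}u_i,\qquad m_J=\min_{j\in J}u_j,\qquad \Psi=\int_1^2\max(m_I,s\,m_J)\,ds.$$

**Proposition 2.** *For each $\eta>0$ there is $C_\eta=C(\eta,N,K,q)$ with the following property. If $u$ is a solution in $B_3$ and $\varphi\in C_c^\infty(B_1)$ satisfies $0\le\varphi\le1$, then*

$$\int\Psi\,\Delta\varphi\le\int\varphi\,\big(M\Psi+C_\eta\mu_J+C_\eta u_*\big)+\eta\int_{\overline B_2}\mu.\tag{12}$$

*Proof.* **Step 1: reduction to the interface.** Let $\Gamma=\{x\in B_1:0<m_J\le m_I\le2m_J\}$. On $\Gamma$ we have $u_*=m_J$.

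As a function of $(m_I,m_J)$, $\Psi$ is nondecreasing and $1$-homogeneous. Its partial derivatives are Lipschitz functions of $m_I/m_J$, locally constant outside $[1,2]$. The first one vanishes when $m_I\le m_J$.

By Kato's inequality, $\Delta m_I$ is at most the Laplacian of a component attaining the minimum, and likewise for $m_J$. Where $m_I>m_J$, we have $W/m_I\le\mu_J$. The chain rule gives

$$\int\Psi\Delta\varphi\le\int\varphi(M\Psi+3\mu_J)+C\int_\Gamma\varphi\,\frac{|\nabla m_I|^2+|\nabla m_J|^2}{u_*}.\tag{13}$$

To justify this at common zeros, use $(m_I+\varepsilon,m_J+\varepsilon)$ and let $\varepsilon\to0$. Dominated convergence applies because a nonnegative function $f$ with bounded Laplacian satisfies $|\nabla f|^2\le C_ff$ locally.

**Step 2: a local scale.** Put $p=Kq-1\ge1$. For $x\in\Gamma$ define
$$V(x)=1+\frac{W(x)}{u_*(x)^2},\qquad A_x(r)=\max_k\max_{\overline B_r(x)}\frac{u_k}{u_k(x)}.$$
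Let $\ell=\ell(x)\le1/4$ be the unique solution of $16\,\ell^2V(x)A_x(\ell)^p=1$.

On $B_\ell(x)$ we have $|\Delta u_k|\le A_x(\ell)^pV(x)u_k(x)$. So $f_k=u_k(x+\ell\,\cdot)/u_k(x)$ is nonnegative, $f_k(0)=1$, and $|\Delta f_k|\le1$ in $B_1$. The Harnack and gradient estimates give

$$f_k\le C\ \text{ in }B_{1/2},\qquad|\nabla f_k(0)|\le C.\tag{14}$$

Thus the last term of (13) is at most $C\int_\Gamma\varphi\,u_*\ell^{-2}$.

Fix a large number $L$. Where $A_x(\ell)\le L$, we have
$$u_*\ell^{-2}\le16L^pu_*V\le16L^p(u_*+\mu_J),$$
which is allowed in (12). Call the remaining points of $\Gamma$ *bad*.

**Step 3: mass near a bad point.** We use the argument of Borel's growth lemma. Start with $\rho=1$, and put $a=A_x(\rho\ell)$ and $\delta=a^{-1/(2N)}$. If $A_x((\rho+2\delta)\ell)>2a$, replace $\rho$ by $\rho+2\delta$ and repeat.

At each step $a$ at least doubles, so the increments of $\rho$ sum to at most $CL^{-1/(2N)}\le1$. The process stops because $u$ is locally bounded. We obtain Borel functions $\rho,a,\delta$ of $x$ with
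$$a=A_x(\rho\ell)>L,\qquad \rho+2\delta\le2,\qquad A_x((\rho+2\delta)\ell)\le2a.$$

Let $R=\rho+\delta$ and $B(x)=B_{R\ell}(x)$. Choose $k$ with $\max_{\overline B_\rho}f_k=a$. The local maximum estimate gives $\int_{B_R}f_k\ge c\delta^Na=ca^{1/2}$.

Let $\zeta$ be the radial function supported in $\overline B_R$ with $\Delta\zeta=|B_R|^{-1}1_{B_R}-|B_{1/2}|^{-1}1_{B_{1/2}}$. Then $0\le\zeta\le C$. Testing the equation of $f_k$ with $\zeta$ and using (14),
$$\int_{B_R}f_k\le C+\frac{C\ell^{2-N}}{u_k(x)}\int_{B(x)}\mu_k+C\ell^2\int_{B_R}f_k.$$
Since $\ell^2\le1/L$ and $a>L$, the first and last terms on the right are absorbed when $L$ is large. Hence

$$u_*(x)\,\ell(x)^{-2}\le C\,a(x)^{-1/2}\,\ell(x)^{-N}\int_{B(x)}\mu.\tag{15}$$

**Step 4: overlapping balls have comparable sizes.** Let $x,y$ be bad points with $a(x),a(y)\le T$, $\ell(y)\le\ell(x)$ and $B(x)\cap B(y)\ne\emptyset$. We claim that $\ell(x)\le CT^C\ell(y)$.

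This is clear if $2\ell(y)\ge\delta(x)\ell(x)$. Otherwise $|y-x|\le(\rho(x)+2\delta(x))\ell(x)$, so $u_k(y)\le2Tu_k(x)$ for every $k$. Choose $i\in I$ and $j\in J$ attaining $m_I(y)$ and $m_J(y)$. Since $q\ge1$, the quotient $W/(u_iu_j)$ is a monomial of degree $p-1$ with nonnegative exponents. Therefore
$$\frac W{u_*^2}(y)\le\frac{2W}{u_iu_j}(y)\le(2T)^p\frac W{u_*^2}(x).$$
It follows that $\ell(y)^{-2}\le16T^pV(y)\le(2T^2)^p\ell(x)^{-2}$, which proves the claim.

**Step 5: summation.** Fix a point $z$ and a dyadic number $T>L$. Consider the bad points $x$ with $z\in B(x)$ and $T/2<a(x)\le T$. By Step 4, their scales $\ell(x)$ lie in at most $C\log T$ dyadic intervals. Since $|x-z|\le2\ell(x)$, each interval contributes at most $C$ to $\int\ell(x)^{-N}dx$. By (15) and Fubini's theorem,
$$\int_{\rm bad}u_*\ell^{-2}\le C\sum_{T>L\text{ dyadic}}T^{-1/2}\log T\int_{B_2}\mu.$$
Taking $L$ large proves (12). ∎

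**Lemma 3.** *Let $u^n:B_3\to[0,\infty)^K$ be uniformly bounded. Assume that $\Delta u_i^n=\mu_i^n+c_i^nu_i^n$ with measures $\mu_i^n\ge0$ and $|c_i^n|\le M_n\to0$. Assume that (12) holds for all splittings, with constants independent of $n$.*

*Suppose $u^n\to U$ in $L^1(B_1\setminus B_{1/2})$, where $U\not\equiv0$ is homogeneous of degree $\gamma>0$, $U|_S\in H^1$, and $U_*=0$. Let $I=\{i:U_i\not\equiv0\}$. Then $\prod_{i\in I}U_i=0$ and $\gamma\ge\nu_{|I|,N}$.*

*Proof.* Suppose the complement $J$ of $I$ is nonempty. Apply (12) with a radial $\varphi\not\equiv0$ supported in the annulus. For $j\in J$ we have $\int\varphi\,d\mu_j^n=\int u_j^n(\Delta\varphi-c_j^n\varphi)\to0$. Also $\Psi^n\to m:=\min_IU_i$. Letting $n\to\infty$ and then $\eta\to0$,
$$\gamma(\gamma+N-2)\int\varphi\,m\,|x|^{-2}=\int m\,\Delta\varphi\le0.$$
So $m=0$. If $J$ is empty, this holds by assumption.

Thus $(U_i)_{i\in I}$ is admissible. Each $U_i$ is subharmonic in the annulus, which means $\Delta_SU_i+\gamma(\gamma+N-2)U_i\ge0$. Testing with $U_i$ gives $\mathcal R(U_i)\le\gamma(\gamma+N-2)$. ∎

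## 4. Estimates below the endpoint

A *$k$-profile*, for $k\ge2$, is a continuous $H^1_{\rm loc}$ map $v:\mathbb R^N\to[0,\infty)^k$ of one of two kinds:

* an entire solution of the $k$-component system with $\beta>0$ and $c_i=0$;
* a map with subharmonic components and $v_*=0$, all of whose rescalings $av(R\,\cdot)$ satisfy (3), (4) and (12), with $W=M=0$, $\mu_i=\Delta v_i$ and fixed constants $C_\eta$.

The frequency formulas apply to both kinds.

**Lemma 4.** *A nonconstant $k$-profile has $\mathcal N(\infty)\ge\nu_{k,N}$. In particular, it is not $O(|x|^\alpha)$ at infinity for any $\alpha<\nu_{k,N}$.*

*Proof.* Suppose $\gamma=\mathcal N(\infty)$ is finite. It is positive because $v$ is nonconstant. By (10), the maps $v(R\,\cdot)/\sqrt{H(R)}$ are bounded in $H^1_{\rm loc}\cap L^\infty_{\rm loc}$ as $R\to\infty$.

A weak limit $U$ is nonzero by compactness of the trace, and $\gamma$-homogeneous by (11). Moreover $U_*=0$. For the first kind of profile, this holds because the rescaled $\beta$ tends to infinity while the rescaled $\int W$ stays bounded. Lemmas 3 and 1 give $\gamma\ge\nu_{k,N}$. The last assertion follows from $G\ge\mathcal N$. ∎

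**Proposition 5.** *Let $K\ge3$, and let $u$ be a solution in $B_1$ with $|u|\le1$. Then $[u]_{C^{0,\alpha}(B_{1/2})}\le C(\alpha,N,K,q)$ in each of these cases:*

*(a) $0<\alpha<\nu_{K,N}$;*

*(b) $0<\alpha<\nu_{K-1,N}$, and some component is at least $1/(2K)$ throughout $B_1$.*

*Proof.* We may assume that the solutions are defined near $\overline B_1$. Put $d_{x,y}=1-\max(|x|,|y|)$. Suppose that, for a sequence of solutions,
$$L_n=\sup_{x\ne y}d_{x,y}^\alpha\frac{|u^n(x)-u^n(y)|}{|x-y|^\alpha}\to\infty.$$
Choose $x_n,y_n$ attaining at least $L_n/2$. Set $r_n=|x_n-y_n|$, $d_n=d_{x_n,y_n}$ and $h_n=|u^n(x_n)-u^n(y_n)|$. Then $r_n/d_n\to0$ and $r_n^2/h_n\to0$.

The solutions $v^n=u^n(x_n+r_n\,\cdot)/h_n$ have $\alpha$-Hölder seminorm at most $4$ on $B_{d_n/(2r_n)}$. Their terms $c_i^nv_i^n$ tend uniformly to zero. Hence their $\mu^n$ are bounded in $L^1_{\rm loc}$. Along a subsequence, $v^n-v^n(0)$ converges locally uniformly and in $H^1_{\rm loc}$ to a nonconstant map of growth $O(|x|^\alpha)$.

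We may assume that $v_i^n(0)$ converges for $i\in\mathcal B$ and tends to infinity for $i\notin\mathcal B$. In case (b), part (a) gives $h_n\to0$, so $|\mathcal B|\le K-1$.

For $l\notin\mathcal B$, the limit of $v_l^n-v_l^n(0)$ has constant Laplacian. Indeed, if $\mathcal B$ is empty, then $\mu_l^n=(1+o(1))\mu_l^n(0)$ locally uniformly. If there is some $i\in\mathcal B$, then $W^n=v_i^n\mu_i^n$ is bounded in $L^1_{\rm loc}$, so $\mu_l^n\to0$ in $L^1_{\rm loc}$. By sublinear growth, these limits are constant.

Thus $k=|\mathcal B|\ge1$, and $v=\lim(v_i^n)_{i\in\mathcal B}$ is nonconstant. Write $W^n=b_n(x)\prod_{i\in\mathcal B}(v_i^n)^q$. Along a subsequence, $b_n$ tends locally uniformly to a constant $b\in[0,\infty]$.

* If $b=0$, then $v$ is harmonic, hence constant.
* If $0<b<\infty$ and $k=1$, then $\Delta v^2\ge2bv^q$. The average of the subharmonic function $v^q$ over $B_R(x)$ is then $O(R^{2\alpha-2})$, so $v=0$.
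* If $0<b<\infty$ and $k\ge2$, then $v$ is a profile of the first kind.
* If $b=\infty$, then $v_*=0$, so $k\ge2$. Also $W^n\le v_*^n\mu^n\to0$ in $L^1_{\rm loc}$. Identities (3) and (4) pass to the limit. So does (12), at every scale, if we put the indices outside $\mathcal B$ into $I$. Thus $v$ is a profile of the second kind.

Each case contradicts either the nonconstancy of $v$ or Lemma 4. ∎

From now on $K\ge3$, so $\nu<1$.

## 5. An entire solution of minimal growth

**Proposition 6.** *For $\beta=1$ and $c_i=0$, there is a nonconstant entire solution with $u_1(0)=\dots=u_K(0)>0$ and $\mathcal N(\infty)=\nu$.*

*Proof.* Fix $\gamma>\nu$ and $\beta>0$. By Lemma 1 there is a smooth admissible tuple $\psi$ with $\|\psi_i\|_2=1$ and $\mathcal R(\psi_i)\le\gamma(\gamma+N-2)$.

Consider pairs $(t,u)$, where $t$ lies in the standard simplex of $\mathbb R^K$, and $u\in C(\overline B_1)^K$ satisfies $0\le u_i\le\max\psi_i$. Let $\tilde u_i\ge0$ solve
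$$\Delta\tilde u_i=\beta\tilde u_i^{q-1}\prod_{j\ne i}u_j^q\ \text{ in }B_1,\qquad\tilde u_i=t_i\psi_i\ \text{ on }S.$$
It is the unique minimizer of a strictly convex functional. Put $g_i=\max_ju_j(0)-u_i(0)$ and $\tilde t_i=(t_i+g_i)/(1+\sum_jg_j)$.

By the maximum principle, $W^{2,p}$ estimates and uniqueness, $(t,u)\mapsto(\tilde t,\tilde u)$ is a continuous compact self-map. Schauder's theorem gives a fixed point, at which $g_i=t_i\sum_jg_j$.

Suppose $\sum_jg_j>0$. An index maximizing $u_i(0)$ has $g_i=0$, hence $t_i=0$ and $u_i\equiv0$. Then $u(0)=0$ and all $g_j$ vanish, a contradiction. Therefore all $u_i(0)$ are equal.

This solution need not minimize the energy, but its frequency is still controlled. Since $W=0$ on $S$, (8), (6) and the Cauchy–Schwarz inequality give
$$\gamma(\gamma+N-2)\ge(N-2)\mathcal N(1)+\mathcal N(1)^2.$$
So $\mathcal N\le\gamma$ on $(0,1]$. Since $H(1)\ge1/K$, (10) gives $H(r)\ge cr^{2\gamma}$.

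Now take $\gamma_n\downarrow\nu$ and $\beta_n\to\infty$. There are radii $r_n\to0$ with $\beta_nr_n^2H(r_n)^{(Kq-2)/2}=1$. The maps $u^n(r_n\,\cdot)/\sqrt{H(r_n)}$ solve (1) with $\beta=1$, and are locally bounded by (10). A subsequence converges in $C^1_{\rm loc}$ to an entire solution $u$. It has $H(1)=1$, $\mathcal N\le\nu$, and equal components at $0$.

By (10), $H(r)\ge cr^{2\nu}$ for $r\le1$. Since $u$ is $C^1$ and $\nu<1$, this forces $u(0)\ne0$. Hence $W(0)>0$, and $u$ is nonconstant. Lemma 4 gives $\mathcal N(\infty)=\nu$. ∎

## 6. Nondegeneracy of optimal cones

An *optimal cone* is a continuous, $\nu$-homogeneous, $H^1_{\rm loc}$ map $U:\mathbb R^N\to[0,\infty)^K$ with $U_*=0$. We require each $U_i$ to be nonzero, subharmonic away from $0$, and harmonic where it is positive.

For a smooth vector field $X$ on $S$ with flow $\Phi_s$, put $\delta_XQ(\phi)=\frac d{ds}Q(\phi\circ\Phi_s)|_{s=0}$. A change of variables shows that $Q(\phi\circ\Phi_s)$ is smooth in $s$, and that its derivatives are bounded quadratic forms on $H^1(S)$.

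**Proposition 7.** *Let $N\ge3$ and let $U$ be an optimal cone. There is $b\in(0,\infty)^K$ such that the subspace $\mathcal L=\{(\delta_XQ(U_i))_{i}:X\}\subset\mathbb R^K$ contains $b^\perp$.*

*Proof.* We work on $S$. The measures $\mu_i=(\Delta_S+\Lambda)U_i\ge0$ are supported in $Z_i=\{U_i=0\}$. They lie in $H^{-1}$, so they have no atoms. For continuous $g\in H^1(S)$,

$$Q(U_i+g)=Q(g)-2\int g\,d\mu_i.\tag{16}$$

**Step 1: every splitting has an interface.** For a splitting $I,J$, let $\Sigma=\{m_I=m_J=0\}$. We claim that $\mu_I(\Sigma)>0$.

A minimum of supersolutions is a supersolution, so $(\Delta_S+\Lambda)m_I\le\mu_I$. In particular, the left side is a measure. On $\{m_I>0\}$ we have $\mu_I=0$, and on $\{m_J>0\}$ we have $m_I=0$. Integrating gives $\Lambda\int m_I\le\mu_I(\Sigma)$. Finally, $m_I\not\equiv0$ by the strict monotonicity in Lemma 1.

**Step 2: a multiplier inequality.** Given an index $i$, a Borel set $F\subset Z_i$, and numbers $s_j\ge0$, define $y\in\mathbb R^K$ by
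$$y_i=\mu_i(F),\qquad y_j=s_j^2\mu_i(F)-2s_j\mu_j(F)\quad(j\ne i).$$
We claim that no convex combination of such vectors has all its entries negative.

For smooth $\varphi\ge0$ and small $t>0$, let $g=(t\varphi-U_i)^+$. Replace $U_i$ by $(U_i-t\varphi)^+$, and $U_j$ by $U_j+s_jg$ for $j\ne i$. The product remains zero. Integrating by parts,
$$Q(g)=\int\nabla(t\varphi-U_i)\cdot\nabla g+O(t^2)=t\int\varphi\,d\mu_i+O(t^2),$$
and $Q(g-t\varphi)=Q(g)+O(t^2)$. By (16), up to $O(t^2)$, the new values of $Q$ are at most
$$t\int\varphi\,d\mu_i\quad\text{for }i,\qquad ts_j^2\int\varphi\,d\mu_i-2ts_j\int_{Z_i}\varphi\,d\mu_j\quad\text{for }j\ne i.$$
Modifications with disjoint supports can be made simultaneously, and their effects add.

Consider a convex combination with weights $\lambda_a$ and sets $F_a$. Apply Lyapunov's convexity theorem to each atom of the finite algebra generated by the $F_a$. This gives disjoint sets $F_a'\subset F_a$ with $\mu_l(F_a')=\lambda_a\mu_l(F_a)$ for all $l$. Approximate the functions $1_{F_a'}$ in $L^1(\mu)$ by smooth $\varphi_a\ge0$ with disjoint supports. If all entries of the combination were negative, the modified tuple would have $Q<0$ for every component, contradicting (2). This proves the claim.

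By separation of convex sets, there is $b\ge0$, $b\ne0$, with $b\cdot y\ge0$ for all these vectors $y$.

If some entry of $b$ vanished, Step 1 would give indices with $b_j>0$, $b_i=0$ and $\mu_j(Z_i)>0$. Taking $F=Z_i$, $s_j$ small and all other $s_l=0$ would give $b\cdot y<0$. Hence every $b_i$ is positive.

Put $\tilde\mu_i=\sqrt{b_i}\,\mu_i$. Take $s_j=\sqrt{b_i/b_j}$ for $j$ in a set $J'\not\ni i$, and $s_j=0$ otherwise. We obtain

$$(1+|J'|)\,\tilde\mu_i\ge2\sum_{j\in J'}\tilde\mu_j\quad\text{on }Z_i.\tag{17}$$

With $|J'|=1$, this gives $\tilde\mu_i=\tilde\mu_j$ on $Z_i\cap Z_j$. With $|J'|=2$, it then gives $3\tilde\mu_i\ge4\tilde\mu_i$ on each triple intersection $Z_i\cap Z_j\cap Z_l$. So the set where at least three components vanish is $\mu$-null.

**Step 3: conclusion.** Fix a splitting $I,J$. By Steps 1 and 2, there is a point of $\operatorname{supp}\mu_I$ at which exactly two components vanish, with indices $i\in I$ and $j\in J$.

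Near this point $U_iU_j=0$, so $\mu_i$ and $\mu_j$ are supported in $Z_i\cap Z_j$ there. Hence $h=\sqrt{b_i}\,U_i-\sqrt{b_j}\,U_j$ solves $(\Delta_S+\Lambda)h=0$ near the point. It is nontrivial and has a zero. By the strong maximum principle and Hopf's lemma, it has a nearby zero at which $\nabla h\ne0$.

For $X$ supported near that zero, with $\mathbf n$ the unit normal to $\{h=0\}$,
$$\delta_XQ(h^+)=-\delta_XQ(h^-)=\pm\int_{\{h=0\}}|\nabla h|^2X\cdot\mathbf n.$$
The other components have zero first variation. Thus $e_i/b_i-e_j/b_j\in\mathcal L$.

Every splitting is crossed by such a pair $\{i,j\}$, so these pairs form a connected graph. The corresponding vectors span $b^\perp$. ∎

## 7. The endpoint

By translation and scaling, it suffices to prove that a solution defined near $\overline B_1$, with $H(1)=1$, satisfies

$$|u(x)-u(0)|\le C|x|^\nu\qquad(|x|\le1/2).\tag{18}$$

On the interval of radii where $\mathcal N^*>\nu$, we have $G\ge\nu-Cr^2$. There $H(r)\le Cr^{2\nu}$ and $\sup_{B_{r/2}}|u|\le Cr^\nu$. If this interval is all of $(0,1]$, we are done. Otherwise we rescale at its lower end. We may therefore assume that
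$$H(1)=1,\qquad\mathcal N^*\le\nu\ \text{ on }(0,1].$$

The map $u^r=u(r\,\cdot)/\sqrt{H(r)}$ solves (1) with $|c_i|\le r^2$ and with parameter $\beta(r)=\beta r^2H(r)^{(Kq-2)/2}$. For $r\le e^{-4}$, (10) and Proposition 5 bound $u^r$ in $C^{0,\nu/2}(B_{e^3})$. The integrals of its $|\nabla u^r|^2$, $W$ and $\mu$ over $B_{e^3}$ are bounded too.

Let $\mathcal A=\{e^{-2}<|x|<e^2\}$, and define
$$\varepsilon(r)=\|Du^r-\nu u^r\|_{L^2(\mathcal A)},\qquad\omega(r)=r^2+\sup_{B_{e^2}}u^r_*.$$
Since $W\le u_*\mu$, the map $u^r$ satisfies $\int_{B_{e^2}}W\le C\omega$.

If $u_*^r(x)=s$ at a point of $B_{e^2}$, then $u^r_*\ge s/2$ on a ball of radius $cs^{2/\nu}$. The bound on $\int W$ therefore gives, for some $\sigma_0>0$,

$$\omega(r)\le r^2+C\beta(r)^{-\sigma_0}.\tag{19}$$

**Lemma 8.** *Suppose $\varepsilon+\omega\to0$ along a sequence of such solutions and radii. Then a subsequence of the $u^r$ converges, uniformly and in $H^1$ on $\mathcal A$, to an optimal cone.*

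*Proof.* Compactness follows from the bounds above and (5). The limit is nonzero, $\nu$-homogeneous and subharmonic, and $U_*=0$. Its components are harmonic where positive, because $\int W\to0$. By Lemmas 3 and 1, no component vanishes identically. ∎

### A Łojasiewicz inequality

**Proposition 9.** *Let $N\ge3$ and $\sigma=\nu/(2\nu+2N)$. For $r\le e^{-4}$,*
$$\nu-\mathcal N(r)\le C\big(\varepsilon(r)^{1+\sigma}+\omega(r)\big).$$

*Proof.* Suppose the ratio of $\nu-\mathcal N$ to $\varepsilon^{1+\sigma}+\omega$ tends to infinity along a sequence. Then $\varepsilon+\omega\to0$, and we may assume that $u^r$ converges to an optimal cone $U$. We will prove the inequality along the tail of this sequence, with a constant depending on $U$. That is a contradiction.

Put $v(t,\theta)=e^{-\nu t}u^r(e^t\theta)$ on $(-2,2)\times S$. Then $\|v_t\|_2\le C\varepsilon$, and

$$v_{tt}+\kappa v_t+\Delta_Sv+\Lambda v=F,\qquad F_i=\frac{\widetilde W}{v_i}+O(\omega).\tag{20}$$

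Here $\widetilde W=\beta(r)e^{(2+\nu(Kq-2))t}\prod_jv_j^q$. We have $\iint\widetilde W\le C\omega$ and $\iint|F|\le C$.

We restrict $v$ to random tilted slices. For $a\in B_1$, put
$$\tau(\theta)=a\cdot\theta,\qquad w(\theta)=v(\tau(\theta),\theta).$$
Write $\mathbb E$ for the average over $a\in B_1$, and $T[f](a)=\int_Sf(a\cdot\theta,\theta)\,d\theta$. Clearly $\mathbb E|T[f]|\le C\|f\|_1$. We also have the smoothing estimate

$$\mathbb E\,|T[f_t]|^2\le C\|f\|_2^2.\tag{21}$$

To see this, let $g\in C_c^\infty(B_1)$, with Radon transform $Rg(t,\theta)=\int_{a\cdot\theta=t}g$. Then $\int g\,T[f_t]=-\iint f\,\partial_tRg$. The Fourier slice theorem gives
$$\|\partial_tRg\|_2^2=c\int|\xi|^{3-N}|\hat g(\xi)|^2d\xi\le C\|g\|_2^2,$$
because $N\ge3$ and $|\hat g|\le C\|g\|_2$. This proves (21).

**Step 1: the individual energies.** We show that

$$\mathbb E|Q(w_i)|\le C(\varepsilon+\omega).\tag{22}$$

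Since $\nabla w=\nabla_\theta v+v_t\nabla\tau$, it suffices to bound $T[|\nabla_\theta v_i|^2-\Lambda v_i^2]$. Put $f=v_i^2/2$, so that $\|f_t\|_2\le C\varepsilon$. By (20),
$$|\nabla_\theta v_i|^2-\Lambda v_i^2=\Delta_Sf+f_{tt}+\kappa f_t-v_{i,t}^2-v_iF_i.$$
Two integrations by parts on $S$ give
$$T[\Delta_Sf]=T[f_t\Delta_S\tau+f_{tt}|\nabla\tau|^2]=T[-(N-1)tf_t+(|a|^2-t^2)f_{tt}].$$
Applying (21) to $f_t$ and to $t^2f_t$ proves (22).

**Step 2: the total energy.** We show that

$$\mathbb E\Big|\sum_iQ(w_i)-\kappa(\mathcal N(r)-\nu)\Big|\le C(\varepsilon^2+\omega).\tag{23}$$

Put $\mathbf e=|\nabla_\theta v|^2-\Lambda|v|^2-|v_t|^2+\frac2q\widetilde W$ and $\mathbf j=\sum_iv_{i,t}\nabla_\theta v_i$. Multiplying (20) by $v_t$ gives
$$\partial_t\mathbf e-2\operatorname{div}_S\mathbf j=2\kappa|v_t|^2+O(\widetilde W+\omega|v_t|).$$
So the fluxes of $(\mathbf e,-2\mathbf j)$ through $\{t=\tau\}$ and through $\{t=0\}$ differ by $O(\varepsilon^2+\omega)$. The first flux equals
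$$\sum_iQ(w_i)-T[(1+|\nabla\tau|^2)|v_t|^2]+\tfrac2qT[\widetilde W].$$
By (9), the second equals $\kappa(\mathcal N(r)-\nu)+O(\omega)$. This proves (23).

**Step 3: almost stationarity.** Fix $0\le\chi\in C_c^\infty(-1,1)$ with integral $1$. Put $\bar v=\int\chi(t)v(t,\cdot)\,dt$ and $z=v-\bar v$. Then $\bar v\to U$ in $H^1(S)$.

Poincaré's inequality in $t$ gives $\|z\|_2\le C\varepsilon$. Interpolating with the $C^{0,\nu/2}$ bound gives $\|z\|_\infty\le C\varepsilon^{2\sigma}$. By (20), $(\partial_t^2+\Delta_S)z$ is bounded in $L^1$. Hence (5) gives $\|z\|_{H^1((-1,1)\times S)}\le C\varepsilon^\sigma$, and so

$$\mathbb E\|w-\bar v\|_{H^1(S)}\le C\varepsilon^\sigma.\tag{24}$$

For a fixed vector field $X$ on $S$, (20) gives
$$\int\chi(t)\sum_i\delta_XQ(v_i(t,\cdot))\,dt=2\iint\chi\,(v_{tt}+\kappa v_t-F)\cdot Xv=O(\varepsilon+\omega).$$
For the last bound, integrate by parts, using $v_t\cdot Xv_t=\frac12X|v_t|^2$ and $F\cdot Xv=\frac1qX\widetilde W+O(\omega|\nabla_\theta v|)$. With the bound on $z$, it follows that

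$$\sum_i\delta_XQ(\bar v_i)=O(\varepsilon^\sigma+\omega).\tag{25}$$

**Step 4: equalizing the energies.** By Markov's inequality, we can fix one $a$ for which the bounds (22)–(24) hold without $\mathbb E$, with larger constants. Then $w\to U$ in $H^1(S)$, and (25) holds with $w$ in place of $\bar v$.

By Proposition 7, there are fields $X_1,\dots,X_{K-1}$ such that the vectors $(\delta_{X_l}Q(U_i))_i$, together with $(1,\dots,1)$, form a basis of $\mathbb R^K$. The same holds for $w$, with a uniformly bounded inverse. So there are $s\in\mathbb R^{K-1}$ and $\lambda\in\mathbb R$ such that
$$Q(w_i)+\sum_ls_l\,\delta_{X_l}Q(w_i)=\lambda\quad\text{for all }i,\qquad|s|\le C(\varepsilon+\omega).$$
Summing over $i$ and using (23) and (25),
$$K\lambda=\kappa(\mathcal N(r)-\nu)+O(\varepsilon^{1+\sigma}+\omega).$$

Let $\Phi$ be the time-one flow of $\sum_ls_lX_l$. For a suitable constant $C_0$, the functions $\phi_i=(w_i\circ\Phi-C_0\omega)^+$ have zero product. They satisfy $Q(\phi_i)\le\lambda+C|s|^2+C\omega$. By (2), one of the numbers $Q(\phi_i)$ is nonnegative. Hence $\lambda\ge-C(\varepsilon^2+\omega)$, which proves the inequality. ∎

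### Proof of Theorem A

Let $d_0>0$ be a small constant, fixed below. Let $r_*$ be the largest $r\in(0,1]$ such that $\beta(r)\le1$ or $\mathcal N^*(r)\le\nu-d_0$. It exists because $\beta(r)\to0$ as $r\to0$. We first prove

$$H(r)\le Cr^{2\nu}\qquad(r_*\le r\le1).\tag{26}$$

We may assume $r_*<e^{-4}$. Then $\beta(r_*)\ge1$, and (10) gives $\beta(r)\ge c(r/r_*)^2$ for $r\ge r_*$. By (19),

$$\omega(r)\le r^2+C(r_*/r)^{2\sigma_0}\qquad(r_*\le r\le e^{-4}).\tag{27}$$

The function $d=\nu-\mathcal N^*$ is nonincreasing, and $0\le d\le d_0$ on $[r_*,1]$. Put $\Theta(r)=d(e^{-2}r)-d(e^2r)\in[0,1]$. By (10) and (11),

$$\varepsilon^2\le C(\Theta+d^2+r^2).\tag{28}$$

**Proof of (26) for $N\ge3$.** Let $\vartheta=2/(1+\sigma)\in(1,2)$. Proposition 9 and (28) give $d^\vartheta\le C(\Theta+d^2+\omega)$. Fix $d_0$ so small that the term $d^2$ is absorbed. Then
$$d^\vartheta\le C_1(\Theta+\omega)\quad\text{on }[r_*,e^{-4}].$$

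Measure lengths by $dr/r$. For dyadic $\lambda\le1$, consider the interval on which $\lambda<d\le2\lambda$. After removing length $2$ from each end, the integral of $\Theta$ over it is at most $8\lambda$. By (27), the set where $2C_1\omega>\lambda^\vartheta$ has length at most $C\log(2/\lambda)$. On the rest of the interval, $\Theta\ge c\lambda^\vartheta$.

So the interval has length at most $C(\log(2/\lambda)+\lambda^{1-\vartheta})$. Since $\vartheta<2$, multiplying by $2\lambda$ and summing gives $\int_{r_*}^1d(r)\,dr/r\le C$. Now (26) follows from $G\ge\nu-d-Cr^2$.

**Proof of (26) for $N=2$.** On $[C_2r_*,1/C_2]$, with $C_2=C_2(d_0)$ large, (27) and (28) give $\varepsilon^2+\omega\le Cd_0$. Put
$$\mathcal D_i(r)=\int_{B_r}|\nabla u_i|^2,\qquad Z_i=\{\theta\in S:u_i^r(\theta)\le\omega\}.$$
For $d_0$ small, Lemma 8 shows that $\mathcal D_i(r)$ and $\langle u_i^2\rangle_r$ are comparable to $H(r)$. It also shows that every $Z_i$ is nonempty. Otherwise, $K-1$ components of an optimal cone would be admissible, contrary to Lemma 1.

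The sets $Z_i$ cover $S$. By convexity, the numbers $\gamma_i=\pi/(2\pi-|Z_i|)$ satisfy $\sum_i\gamma_i\ge K\nu$. Poincaré's inequality for $(u_i^r-\omega)^+$ gives $\mathcal R(u_i^r)^{1/2}\ge(1-C\omega)\gamma_i$. Therefore
$$r\mathcal D_i'=\langle|\partial_\theta u_i|^2+|Du_i|^2\rangle_r\ge2(1-C\omega)\gamma_i\langle u_iDu_i\rangle_r\ge2(1-C\omega)\gamma_i\mathcal D_i,$$
where the last step uses (3). Hence $r(\log\prod_i\mathcal D_i)'\ge2K\nu-C\omega$. Integrating with (27) proves (26) on this interval, and (10) extends it to $[r_*,1]$.

**Scales below $r_*$.** We claim that $|u^{r_*}(x)-u^{r_*}(0)|\le C|x|^\nu$ in $B_{1/2}$. If $\beta(r_*)\le1$, this follows from interior gradient estimates.

Otherwise $\mathcal N^*(r_*)\le\nu-d_0$. By (10) and Proposition 5(a),
$$\sup_{B_\rho}|u^{r_*}|\ge c\rho^{\nu-d_0},\qquad\operatorname*{osc}_{B_\rho}u^{r_*}\le C\rho^{\nu-d_0/2}.$$
So, for a fixed small $\rho$, some component is at least $\frac1{2K}\sup_{B_\rho}|u^{r_*}|$ throughout $B_\rho$. Since $\nu<\nu_{K-1,N}$, Proposition 5(b) applies in $B_\rho$ with $\alpha=\nu$. This proves the claim.

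The claim and (26) give (18) for $|x|\le r_*/2$. For larger $|x|$, (18) follows from (26) and $\sup_{B_r}|u|\le C\sqrt{H(2r)}$. ∎

### Proof of Theorem B

For an entire solution, Theorem A and scaling give
$$[u]_{C^{0,\nu}(B_{R/2})}\le CR^{-\nu}\sup_{B_R}|u|.$$
This proves the lower bound on growth. By (10), the solution of Proposition 6 satisfies $|u|\le C(1+|x|)^\nu$.

Its rescalings $R^{-\nu}u(R\,\cdot)$ are uniformly bounded solutions of (1) in $B_1$. For each fixed $r$ and all large $R$, their oscillation on $B_r$ is at least $cr^\nu$, with $c>0$ independent of $r$. So no uniform modulus $o(r^\nu)$ is possible. ∎

## 8. Proof of Theorem C

The planar value is in Lemma 1. An entire solution on $\mathbb R^{N-1}$ is also one on $\mathbb R^N$, so Theorem B gives $\nu_{K,N}\le\nu_{K,N-1}$.

**Stabilization.** Let $N\ge K$. We prove the reverse inequality by using translations as destabilizing variations. This idea is familiar from harmonic maps on spheres [X] and from Gaussian clusters [MN].

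Blow down the solution of Proposition 6. By (11), (19), Proposition 5 and Lemma 8, the limit is an optimal cone $U$. The convergence is locally uniform and in $H^1_{\rm loc}$, so $U$ satisfies (3) and (4) with $W=c_i=0$.

Apply stationarity to the deformations $r\theta\mapsto r\Phi_{s\chi(r)}(\theta)$, where $\Phi$ is the flow of $X$ and $\chi\in C_c^\infty(0,\infty)$. After one integration by parts in $r$, the first variation of the Dirichlet energy is
$$\Big(\int r^{\kappa-1}\chi\,dr\Big)\sum_i\delta_XQ(U_i).$$
Hence $\sum_i\delta_XQ(U_i)=0$ for all $X$. By Proposition 7, $\mathcal L=\{y:\sum_iy_i=0\}$.

For $|a|<1$, put $U^a=U(a+\cdot)$ and $q_i(a)=Q(U_i^a|_S)$. By homogeneity, $U^a|_S$ is obtained from $U|_S$ by a smooth family of diffeomorphisms and positive multipliers. So $q_i$ is smooth, and $q_i(0)=0$.

Let $w(a)$ be the value of $E-\nu H$ for $U^a$ at radius $1$. Let
$$z(a)=\langle|DU^a-\nu U^a|^2\rangle_1=\langle|a\cdot\nabla U^a|^2\rangle_1.$$
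Apply (6), (7) and (9) to $U^a$ at radius $1/t$ and rescale. For a.e. small $t>0$, this gives
$$t\frac d{dt}w(ta)=-2z(ta),\qquad\sum_iq_i(ta)=\kappa\,w(ta)+z(ta).$$
Now $w(ta)\to0$ as $t\to0$, and $z(ta)=t^2\langle|a\cdot\nabla U|^2\rangle_1+o(t^2)$. Therefore

$$\sum_iq_i(ta)=-(\kappa-1)\,t^2\langle|a\cdot\nabla U|^2\rangle_1+o(t^2),\tag{29}$$

where $\kappa-1=N-3+2\nu>0$.

In particular, $\sum_i\nabla q_i(0)=0$. Since $N\ge K$, there is $a\ne0$ orthogonal to every $\nabla q_i(0)$. For this $a$, write $q_i(ta)=\alpha_it^2+O(t^3)$.

Suppose $a\cdot\nabla U\not\equiv0$. Then $\sum_i\alpha_i<0$ by (29). We can thus choose $X$ with $\alpha_i+\delta_XQ(U_i)<0$ for all $i$. For small $t$, the functions $U_i^{ta}|_S\circ\Phi_{t^2}$ then have zero product and all have $Q<0$. This contradicts (2).

So $U$ is invariant in the direction $a$. Its components are nonzero, subharmonic, $\nu$-homogeneous functions on $\mathbb R^{N-1}$ with zero product. As in Lemma 3, this gives $\nu_{K,N-1}\le\nu_{K,N}$.

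Hence $\nu_{K,N}=\nu_{K,K-1}$ for all $N\ge K-1$. In particular, $\nu_{3,N}=\nu_{3,2}=3/4$.

**Lower bound.** Use the probability measure on $S$. Some member $\phi$ of an admissible tuple vanishes on a set $Z$ of measure $1/K$. Let $\bar\phi$ be its mean, and put $f=\phi-\bar\phi$ and $g=(\log K)1_Z$. Then $\int e^g\le2$.

We use the entropy inequality, Poincaré's inequality, and the logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\le\frac2{N-1}\int|\nabla f|^2$ of [MW]. They give
$$\frac{\log K}K\bar\phi^2=\int f^2g\le\operatorname{Ent}(f^2)+\log2\int f^2\le\frac3{N-1}\int|\nabla\phi|^2.$$
Since $\int\phi^2=\bar\phi^2+\int f^2$, we get $\mathcal R(\phi)\ge(N-1)\frac{\log K}{4K}$. The lower bound follows because $\Lambda\le(N-1)\nu$.

**Upper bound.** Let $y$ be a standard Gaussian vector in $\mathbb R^K$. Put $t=\sqrt{\log K}$ and
$$\phi_i(y)=\min\{1,\,t(\max_jy_j-y_i)\}.$$
These functions have zero product. Let $p=\mathbb P(y_1+1/t>\max_{j\ne1}y_j)$. Then $\mathbb E|\nabla\phi_i|^2\le2t^2p$ and $\mathbb E\phi_i^2\ge1-p$.

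Shift the mean of $y_1$, then use symmetry and Jensen's inequality. This gives
$$Kp\le\mathbb E\,e^{\max_j y_j/t}\le\big(Ke^{t^2/2}\big)^{1/t^2}=e^{3/2}<4.5.$$
Test (2) with $\phi_i(\sqrt N\theta_1,\dots,\sqrt N\theta_K)$ and let $N\to\infty$. The law of these $K$ coordinates tends to the Gaussian law, and $\Lambda_{K,N}/N\to\nu_{K,K-1}$. For $K\ge6$ we obtain
$$\nu_{K,K-1}\le\frac{2t^2p}{1-p}\le\frac{9\log K}{K-5}.\qquad∎$$
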